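\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Tr{{\rm Tr}\,}
\def\HS{{\rm HS}}
\def\ep{\varepsilon}
\def\Q{{\mathbf Q}}
\newcommand{\st}[1]{\vskip4mm\noindent{\bf #1}\ }

\begin{document}

\title{Cram\'er's theorem and R\'enyi divergence in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithmic asymptotics of the density of a sum of $n$ independent copies of a subgaussian vector in $\R^d$, at every point and with no relation between $n$ and $d$. The classical saddlepoint formula may fail once $d$ is of order $n$. In the correct formula, relative entropy and the logarithm of the covariance determinant are minimized together. We also find the R\'enyi divergence of the sum from the normal law, to first order, in all dimensions. This reveals an obstruction to the R\'enyi central limit theorem which is absent in fixed dimension.
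\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X,X_1,X_2,\dots$ be independent mean zero random vectors in $\R^d$ with a common distribution $P$, and let $p_n$ denote the density of
$$
Z_n=\frac{X_1+\dots+X_n}{\sqrt n}.
$$
For a probability measure $Q$ on $\R^d$, write $\mu_Q$ for its mean, $\Sigma_Q$ for its covariance matrix, and
$$
D(Q)=D(Q||P)=\int\log\frac{dQ}{dP}\,dQ
$$
for its entropy relative to $P$. Only measures with $D(Q)<\infty$ will be considered.

When $d$ is fixed, the large deviations of $Z_n$ are described by Cram\'er's theorem [Cr]. Its local form is the saddlepoint formula of Daniels [D] and Richter [Ri] (cf.\ also [B-C-G2]),
\[
p_n(z)\approx\frac{e^{-nD(Q)}}{\sqrt{\det(2\pi\Sigma_Q)}}. \tag{1.1}
\]
Here $Q$ is the Esscher transform of $P$, which minimizes $D(Q)$ subject to $\mu_Q=z/\sqrt n$.

Large deviations also govern the central limit theorem (CLT) for the R\'enyi divergence
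$$
D_\alpha(Z_n||Z)=\frac1{\alpha-1}\log\int p_n^\alpha\,\varphi^{1-\alpha}\,dz,\qquad\alpha>1,
$$
where $Z$ is standard normal with density $\varphi$. Put $\alpha^*=\frac\alpha{\alpha-1}$. For $X$ with identity covariance, Bobkov, Chistyakov and G\"otze [B-C-G1] proved that $D_\alpha(Z_n||Z)\to0$ exactly when this divergence is finite for some $n$ and
\[
\E\,e^{\langle t,X\rangle}<e^{\alpha^*|t|^2/2}\qquad(t\neq0). \tag{1.2}
\]
Later work treats the order $\alpha=\infty$ [B-G1], lattice variables [F-L], and non-identically distributed summands [L-L-L]; see [B-G2] for a survey. In these results the dimension is fixed.

The formula (1.1) has been studied in growing dimension by Tang and Reid [T-R] and by Katsevich [K], who obtained a relative error of order $d^2/n$. For relative entropy, there are bounds with explicit dependence on $d$ under log-concavity or a Poincar\'e inequality, cf.\ [C-F-P], [E-M-Z]. These results do not say what replaces (1.1) and (1.2) for general subgaussian laws when $d$ is comparable to $n$ or much larger. Some replacement is needed: we will see that both give wrong predictions in this range.

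We answer this question on the logarithmic scale, with no restriction on $d$. Throughout, $X$ is assumed to be subgaussian,
\[
\E\,e^{\langle t,X\rangle}\le e^{\sigma^2|t|^2/2},\qquad t\in\R^d, \tag{1.3}
\]
as it must be if some $D_\alpha(Z_n||Z)$ is finite. In statements about $p_n$ itself we also assume that $X$ has a positive density $p$ such that, for some $L\ge1$,
\[
\log p(x)+\frac L2\,|x|^2\quad\text{is convex}. \tag{1.4}
\]
This holds if $\nabla\log p$ is $L$-Lipschitz. It also holds if $X$ is the sum of an arbitrary random vector and an independent $N(0,L^{-1}I)$ vector. No log-concavity, functional inequality or independence of coordinates is required.

\st{Theorem 1.1.} {\it Under $(1.3)$--$(1.4)$, put
\[
I_n(z)=\inf\Big\{nD(Q)+\frac12\log\det(2\pi\Sigma_Q):\ \mu_Q=\frac z{\sqrt n}\Big\}. \tag{1.5}
\]
There is a constant $C=C(\sigma,L)$ such that, for all $n\ge C$, all $d\ge1$ and all $z\in\R^d$,
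$$
|\log p_n(z)+I_n(z)|\le Cn^{-1/110}\,(d+|z|^2).
$$}

Since $d+|z|^2$ is the order of $-\log\varphi(z)$, the error is small on the natural scale as soon as $n$ is large, however large $d$ may be. The theorem says that the expression (1.1) survives in every dimension, provided that $Q$ is chosen to maximize the {\it whole} expression rather than its numerator. Integration over $z$ then gives the probabilities of arbitrary Borel sets.

The infimum (1.5) has a finite-dimensional form. Write $\log\det\Sigma=\min_{M>0}[\Tr M\Sigma-\log\det M-d]$ and minimize over $Q$ first. With $Y=X-z/\sqrt n$, this gives
$$
-I_n(z)=\sup_{M>0}\ \inf_{h\in\R^d}\Big[n\log\E\,e^{\langle h,Y\rangle-\frac1{2n}\langle MY,Y\rangle}+\frac12\log\det\frac{eM}{2\pi}\Big].
$$
Thus the saddle point consists of a vector and a matrix, and the Esscher transform is replaced by a quadratic tilt.

After a slight smoothing, no regularity is needed. Let $p_{n,\tau}$ be the density of $Z_n+\sqrt\tau Z$, with $Z$ independent of $Z_n$, and put
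$$
I_{n,\tau}(z)=\inf_Q\Big\{nD(Q)+\frac{|z-\sqrt n\,\mu_Q|^2}{2\tau}+\frac12\log\det\big(2\pi(\Sigma_Q+\tau I)\big)\Big\}.
$$

\st{Theorem 1.2.} {\it Under $(1.3)$ alone, for all $n,d\ge1$, $0<\tau\le1$ and $z\in\R^d$,
$$
|\log p_{n,\tau}(z)+I_{n,\tau}(z)|\le C\tau^{-2}n^{-1/22}\,(d+|z|^2),
$$
where $C$ depends on $\sigma$ only.}

\vskip4mm
Let us turn to the R\'enyi divergence. Suppose that, for some $A\ge0$ and $1\le\beta<\alpha^*$,
\[
\E\,e^{\langle t,X\rangle}\le e^{A+\beta|t|^2/2},\qquad t\in\R^d. \tag{1.6}
\]
By H\"older's inequality, such a bound holds whenever $D_{\alpha'}(X||Z)<\infty$ for some $\alpha'>\alpha$. It allows (1.2) to fail. For $0<\lambda\le\beta$, let
$$
g(\lambda)=D_\alpha\big(N(0,\lambda)||N(0,1)\big)=-\frac12\log\lambda-\frac{\log(\alpha-(\alpha-1)\lambda)}{2(\alpha-1)},
$$
and put $g(\lambda)=g(\beta)$ for $\lambda>\beta$.

\st{Theorem 1.3.} {\it Under $(1.3)$, $(1.4)$ and $(1.6)$, put
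$$
\Phi_n=\sup_Q\Big\{\frac n2\,|\mu_Q|^2+\Tr g(\Sigma_Q)-\alpha^*nD(Q)\Big\}.
$$
There is a constant $C=C(\sigma,L,\alpha,\beta)$ such that, for all $n\ge C$ and all $d\ge1$,
$$
|D_\alpha(Z_n||Z)-\Phi_n|\le Cn^{-1/22}\,(d+nA).
$$}

Taking $A=0$ and $\beta=\sigma^2$, we obtain a criterion valid for every rate of growth of the dimension.

\st{Corollary 1.4.} {\it Let $d$ and $P$ depend on $n$ in an arbitrary way. Assume that $P$ has identity covariance and satisfies $(1.3)$--$(1.4)$ with fixed $L$ and fixed $\sigma^2<\alpha^*$. Then $D_\alpha(Z_n||Z)=o(d)$ as $n\to\infty$, if and only if, uniformly in $Q$,
\[
\frac n2\,|\mu_Q|^2+\Tr g(\Sigma_Q)\le\alpha^*nD(Q)+o(d). \tag{1.7}
\]}

By duality, the non-strict form of (1.2) means that $\frac12|\mu_Q|^2\le\alpha^*D(Q)$ for all $Q$. So the condition of [B-C-G1] says that it is expensive to move the mean of $X$. In high dimension it must also be expensive to move the covariance. Section 9 shows that the new terms are negligible when $d=o(n)$, and that they can produce a phase transition at a finite value of $d/n$.

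These are first order results. When $d\to\infty$ they do not decide whether $D_\alpha(Z_n||Z)$ itself tends to zero. The exponents of $n$ have not been optimized.

The proofs use no Fourier analysis. Following Csisz\'ar [Cs], we view a deviation of $Z_n$ as an exchangeable change of the joint law of the summands. In fixed dimension, and in mean-field theories such as [C-D], one may then treat the summands as independent. Here their dependence costs entropy of order $d$, and we show that this cost is the same as for Gaussian vectors. The resulting determinant resembles the Onsager correction in the work of Thouless, Anderson and Palmer [T-A-P]. The main external inputs are van Handel's form [vH] of Talagrand's subgaussian comparison theorem, and a coupling from the solution of Talagrand's convexity problem by Hua, Song and Tudose [H-S-T]. We also use Lindeberg's replacement method and the device of conditioning on a small fraction of the variables [M], [R-T].

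The material is arranged in two parts.

\vskip3mm\noindent
PART I: Sums under a change of measure

\noindent 2. Entropy and transport inequalities

\noindent 3. Gaussian completion of subgaussian vectors

\noindent 4. Normal approximation for dependent summands

\noindent 5. The entropy cost of a deviation

\vskip3mm\noindent
PART II: Densities and R\'enyi divergence

\noindent 6. Proof of Theorem 1.2

\noindent 7. Regular densities. Proof of Theorem 1.1

\noindent 8. Proof of Theorem 1.3

\noindent 9. The classical regime and a counter-example

\vskip10mm\noindent
{\large Part I: Sums under a change of measure}

\section{{\bf Entropy and Transport Inequalities}}

\noindent
We denote by $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_1$ the operator, Hilbert--Schmidt and trace norms. We write $\gamma=N(0,I)$, and $W_2$ for the quadratic Kantorovich distance between laws or random vectors. The constants $C$ may change from line to line. They depend only on the parameters indicated, and never on $d$ or $n$. Probability spaces are enlarged when necessary, and optimal couplings are chosen measurably in their marginals ([V], Corollary 5.22).

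We use freely the chain rule, the data processing inequality, and the entropy inequality
\[
\int f\,d\nu\le D(\nu||\pi)+\log\int e^f\,d\pi, \tag{2.1}
\]
in which equality holds when $d\nu/d\pi$ is proportional to $e^f$. We also need the inequalities of Talagrand [T] and of Powers and St\o rmer [P-S]:
\[
W_2^2(\nu,\gamma)\le2D(\nu||\gamma), \tag{2.2}
\]
\[
W_2^2\big(N(0,\Sigma),N(0,\Lambda)\big)\le\|\Sigma^{1/2}-\Lambda^{1/2}\|_\HS^2\le\|\Sigma-\Lambda\|_1. \tag{2.3}
\]
If $\pi$ has identity covariance and $w=W_2(\nu,\pi)$, then
\[
\|\Sigma_\nu-I\|_1\le w\,(2\sqrt d+w). \tag{2.4}
\]
To see this, center an optimal coupling and use $\|xx^T-yy^T\|_1\le|x-y|(|x|+|y|)$.

\st{Lemma 2.1.} {\it Let $\pi$ be a probability measure on $\R^r$ whose Laplace transform is at most $e^{A+\beta|t|^2/2}$, and let $H=D(\nu||\pi)$. Then
$$
|\mu_\nu|^2\le2\beta(H+A),\qquad\int|x|^2\,d\nu\le\beta\big(\sqrt r+\sqrt{2(H+A)}\,\big)^2.
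$$}

{\bf Proof.} The first bound follows from (2.1) with linear $f$. Averaging the Laplace transform over Gaussian $t$ gives $\int e^{s|x|^2/2\beta}d\pi\le e^A(1-s)^{-r/2}$ for $0<s<1$. By (2.1) and $-\log(1-s)\le\frac s{1-s}$,
$$
\frac1\beta\int|x|^2\,d\nu\le\frac{2(H+A)}s+\frac r{1-s}.
$$
It remains to minimize over $s$. \qed

\vskip3mm
A random matrix $T$ is called a Stein kernel of a random vector $V$, if
$$
\E\,Vf(V)=\E\,T\nabla f(V)
$$
for all bounded $C^1$-functions $f:\R^d\to\R$ with bounded gradient. The next bound is due to Ledoux, Nourdin and Peccati [L-N-P] for $\Sigma=I$. We recall the argument.

\st{Lemma 2.2.} {\it If $\E|V|^2<\infty$ and $V$ has a bounded Stein kernel $T$, then for any $\Sigma>0$,
$$
W_2^2\big(V,N(0,\Sigma)\big)\le\E\,\|(T-\Sigma)\Sigma^{-1/2}\|_\HS^2.
$$}

{\bf Proof.} Let $G\sim N(0,\Sigma)$ be independent of $(V,T)$, and let $V_t=\sqrt t\,V+\sqrt{1-t}\,G$. For smooth compactly supported $f$, integration by parts gives
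$$
\frac d{dt}\,\E f(V_t)=\frac12\,\E\,\langle T-\Sigma,\nabla^2f(V_t)\rangle=\E\,\Big\langle\nabla f(V_t),\frac{(T-\Sigma)\Sigma^{-1}G}{2\sqrt{1-t}}\Big\rangle.
$$
So the laws of $V_t$ solve a continuity equation whose velocity has $L^2$-norm at most $\frac1{2\sqrt{1-t}}(\E\|(T-\Sigma)\Sigma^{-1/2}\|_\HS^2)^{1/2}$. The integral of this norm over $0<t<1$ bounds $W_2(V_0,V_1)$. \qed

\section{{\bf Gaussian Completion of Subgaussian Vectors}}

\noindent
Write $X\preceq Y$ if $\E f(X)\le\E f(Y)$ for all convex $f:\R^d\to\R$. We rely on three known results.

\vskip2mm
$a)$ ([vH], Theorem 1.1.) Condition (1.3) implies $X\preceq c_0\sigma Z$ with an absolute constant $c_0$.

$b)$ ([H-S-T], Section 3.) Let $X$ take finitely many values, and let $X\preceq(1-\delta)Z$ for some $\delta\in(0,1)$. Then $X$ and $Z$ can be coupled so that $\E(Z|X)=X$, and so that each conditional law of $Z$ given $X$ has a log-concave density with respect to $\gamma$.

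$c)$ (Caffarelli [Ca].) A probability measure with a log-concave density with respect to $\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map.

\vskip2mm
In this section and the next, we rescale $X$ by means of $a)$ and assume that $X\preceq Z$.

\st{Proposition 3.1.} {\it There exist a random vector $W$ and a random matrix $T$ with $\|T\|\le1$, such that $X+W\sim\gamma$ and, conditionally on $X$, $T$ is a Stein kernel of $W$.}

\vskip3mm
{\bf Proof.} First let $X$ be as in $b)$, and put $W=Z-X$. Given $X$, this vector has mean zero. By $c)$, it can be realized as $F(G)$, where $G\sim\gamma$ and $F$ is $1$-Lipschitz. Let $G'$ be an independent copy of $G$, and let $t$ be independent and uniform on $(0,1)$. By the Gaussian covariance identity,
$$
T=F'\big(tG+\sqrt{1-t^2}\,G'\big)\,F'(G)^T
$$
is a Stein kernel of $F(G)$. Clearly $\|T\|\le1$.

In general, apply this to $X^{(r)}=(1-\frac1r)\,\E(X|{\mathcal A}_r)$, where the finite $\sigma$-algebras ${\mathcal A}_r$ increase to $\sigma(X)$. The triples $(X^{(r)},W^{(r)},T^{(r)})$ are tight, and $\E|W^{(r)}|^2\le d$. Hence the identities
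$$
\E\,h(X)\big(Wf(W)-T\nabla f(W)\big)=0,
$$
with bounded continuous $h$, pass to a weak limit point. So do the other two properties. \qed

\vskip3mm
Let $\kappa(x,\cdot)$ be the conditional law of $(W,T)$ given $X=x$. Taking constant and, by approximation, linear $f$, we see that $\E(W|X)=0$ and $\E(T|X)=\E(WW^T|X)$. Define
$$
\Gamma(x)=I-\E(T|X=x),\qquad\Gamma_Q=\int\Gamma\,dQ.
$$
These matrices are symmetric, with $0\le\Gamma(x)\le I$. The bounded function $\Gamma$ records the covariance of every measure of entropy $o(d)$.

\st{Lemma 3.2.} {\it We have $\|\Sigma_Q-\Gamma_Q\|_1\le2\sqrt{2dD(Q)}+2D(Q)$.}

\vskip3mm
{\bf Proof.} Let $\xi\sim Q$, and draw $W$ from $\kappa(\xi,\cdot)$. The vector $\xi+W$ has covariance $\Sigma_Q+I-\Gamma_Q$. By data processing and (2.2),
\[
W_2^2(\xi+W,\gamma)\le2D(Q). \tag{3.1}
\]
Now apply (2.4). \qed

\section{{\bf Normal Approximation for Dependent Summands}}

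\noindent
Let $(\xi_1,\dots,\xi_m)$ have finite entropy relative to $P^{\otimes m}$. Let $Q_i$ be the conditional law of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$, and put $Q=Q_1$. Suppose that $m=r\ell$, and divide the indices into consecutive intervals $J_1,\dots,J_r$ of length $\ell$. Put
$$
\overline\Gamma_s=\frac1\ell\sum_{i\in J_s}\Gamma(\xi_i),\qquad Y=\frac1{\sqrt m}\sum_{i=1}^m(\xi_i-\mu_Q).
$$

\st{Proposition 4.1.} {\it If $X\preceq Z$, then with an absolute constant $C$,
\begin{align*}
W_2^2\big(Y,N(0,\Sigma_Q)\big)\le C\Big[&\frac{\ell d}m+\frac{md}{\ell^2}+\sqrt{dD(Q)}+D(Q)+\frac1\ell\sum_{i=1}^m\E D(Q_i)\\
&+\sum_{i=1}^m\E|\mu_{Q_i}-\mu_Q|^2+\sum_{s=1}^r\E\|\overline\Gamma_s-\Gamma_Q\|_\HS^2\Big].
\end{align*}}

{\bf Proof.} Put $M_s=\sum_{i\in J_s}(\xi_i-\mu_{Q_i})$. Fix $s$, and in Steps 1--2 argue conditionally on the $\xi_i$ preceding $J_s$. Given all the $\xi_i$, draw pairs $(W_i,T_i)$, $i\in J_s$, independently from $\kappa(\xi_i,\cdot)$. Put
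$$
V=\sum_{i\in J_s}W_i+\sqrt\ell\,Z,
$$
where $Z$ is independent of everything else.

\vskip2mm
{\it Step} 1. Given its past, $\xi_i+W_i$ has mean $\mu_{Q_i}$. By (3.1), it can be coupled with a vector $G_i\sim\gamma$, independent of that past, at a conditional quadratic cost of at most $2D(Q_i)$. We do this successively in $i$, with fresh randomness each time, so that the conditional laws $Q_i$ are unaffected. The $G_i$ are then independent. The vectors $\xi_i+W_i-G_i-\mu_{Q_i}$ are martingale differences with second moments at most $2\E D(Q_i)$. Hence
\[
W_2^2\big(M_s+V,N(0,2\ell I)\big)\le2\sum_{i\in J_s}\E D(Q_i). \tag{4.1}
\]

{\it Step} 2. Given all the $\xi_i$, the vector $V$ has the Stein kernel $\sum_iT_i+\ell I$. The $T_i$ are conditionally independent, with means $I-\Gamma(\xi_i)$ and with $\|T_i\|_\HS^2\le d$. Apply Lemma 2.2 with $\Sigma=\ell(2I-\Gamma_Q)\ge\ell I$, and average over the $\xi_i$. For an independent $V'\sim N(0,\ell(2I-\Gamma_Q))$, we get
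\[
W_2^2(M_s+V,M_s+V')\le d+\ell\,\E\|\overline\Gamma_s-\Gamma_Q\|_\HS^2. \tag{4.2}
\]

{\it Step} 3. For $0\le s\le r$, let $R_s=M_1+\dots+M_s+V_s$, where $V_s\sim N(0,2\ell I+(r-s)\ell\,\Gamma_Q)$ is independent of the $\xi_i$. In distribution, $R_{s-1}$ is obtained from $R_s$ by replacing $M_s+V'$ with an independent $N(0,2\ell I)$ vector. Indeed, what remains in both sums is $M_1+\dots+M_{s-1}$ and an independent $N(0,(r-s+1)\ell\,\Gamma_Q)$ vector. Averaging (4.1)--(4.2) over the past gives
$$
W_2^2(R_s,R_{s-1})\le4\sum_{i\in J_s}\E D(Q_i)+2d+2\ell\,\E\|\overline\Gamma_s-\Gamma_Q\|_\HS^2.
$$
Also, $R_r$ is within distance $\sqrt{2\ell d}$ of $M=M_1+\dots+M_r$, and $R_0$ is within the same distance of $N(0,m\Gamma_Q)$. By the triangle and Cauchy inequalities,
$$
W_2^2\Big(\frac M{\sqrt m},N(0,\Gamma_Q)\Big)\le\frac{16\,\ell d}m+\frac2\ell\sum_{s=1}^rW_2^2(R_s,R_{s-1}).
$$
Finally, $\E|Y-M/\sqrt m|^2\le\sum_i\E|\mu_{Q_i}-\mu_Q|^2$, and we pass from $\Gamma_Q$ to $\Sigma_Q$ by (2.3) and Lemma 3.2. \qed

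\section{{\bf The Entropy Cost of a Deviation}}

\noindent
We return to the assumption (1.3) and put $\ep=n^{-1/22}$. For random vectors $\xi_1,\dots,\xi_n$ with joint law $\Q$, write
$$
S=\frac{\xi_1+\dots+\xi_n}{\sqrt n}.
$$
The next two propositions bound from below and from above the entropy needed to give $S$ a prescribed behavior. In both, $\Lambda_Q\ge0$ is any matrix given as a measurable function of $\Sigma_Q$, and
$$
\Delta_Q=\|\Lambda_Q-\Sigma_Q\|_1.
$$
For Theorems 1.1--1.2 we only need $\Lambda_Q=\Sigma_Q$.

\st{Proposition 5.1.} {\it Let $n\ge3^{11}$, and let $\Q$ be exchangeable with $H=D(\Q||P^{\otimes n})<\infty$. There exist a random element $U$, a random probability measure $Q$ determined by $U$, and a random vector $\zeta$ whose conditional law $\nu_U$ given $U$ has mean zero, such that $n\,\E D(Q)\le2H$ and
\[
\E\big[nD(Q)+D(\nu_U||N(0,\Lambda_Q))\big]\le(1+C\ep^2)H, \tag{5.1}
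\]
\[
\E\,|S-\sqrt n\,\mu_Q-\zeta|^2\le C\ep^2\,(d+H+\sqrt n\,\E\Delta_Q). \tag{5.2}
\]
Here $C=C(\sigma)$.}

\st{Proposition 5.2.} {\it Let $H=nD(Q)<\infty$, and let $B$ be a symmetric matrix with $0<B\le bI$. With some $C=C(\sigma,b)$, for $n\ge C$ there exist $(\xi_1,\dots,\xi_n)\sim\Q$ and $\zeta\sim N(0,\Lambda_Q^{1/2}B\Lambda_Q^{1/2})$ such that
\[
D(\Q||P^{\otimes n})\le H+D(N(0,B)||\gamma)+C\ep^2d, \tag{5.3}
\]
\[
\E\,|S-\sqrt n\,\mu_Q-\zeta|^2\le C\ep^2\,(d+H+\sqrt n\,\Delta_Q). \tag{5.4}
\]}

Relative entropy is invariant under scaling, so in both proofs we may assume that $X\preceq Z$. We choose
$$
q=[n^{1/11}],\qquad\ell=q^6,\qquad m=q^9.
$$
Then $1/q\le2\ep^2$, $q^3\le\sqrt n$, and $q^2\le n/m\le Cq^2$.

\vskip3mm
{\bf Proof of Proposition 5.1.} {\it Step} 1: {\it conditioning.} For $0\le j<n$, let $Q^{(j)}$ be the law of $\xi_n$ given $\xi_1,\dots,\xi_j$, let $\mu_j$ be its mean, and put $h_j=\E D(Q^{(j)})$. By exchangeability, $Q^{(j)}$ is also the conditional law of every $\xi_i$ with $i>j$. The chain rule gives $\sum_jh_j=H$. Since $Q^{(j)}$ is a martingale and $D$ is convex, $h_j$ is non-decreasing. Together with Lemma 2.1, this yields
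\[
h_j\le\frac{2H}n,\qquad\E|\mu_j|^2\le\frac{CH}n\qquad(j\le n/2). \tag{5.5}
\]
Note that $(q+1)m\le n/2$. The martingale $\mu_j$ has orthogonal increments, so there is $j\in\{m,2m,\dots,qm\}$ with
\[
\max_{0\le i\le m}\E|\mu_{j+i}-\mu_j|^2=\E|\mu_{j+m}-\mu_j|^2\le\frac{CH}{nq}. \tag{5.6}
\]
Fix this $j$, and put $U=(\xi_1,\dots,\xi_j)$ and $Q=Q^{(j)}$. By (5.5), $n\,\E D(Q)\le2H$.

Let $\overline\Gamma$ be the average of $\Gamma(\xi_i)$ over any $\ell$ indices greater than $j$, and let $\overline\Gamma_0$ be the average over $1\le i\le\ell$. Then $\Gamma_Q=\E(\overline\Gamma|U)$, while $\overline\Gamma_0$ is a function of $U$. By exchangeability, differences $\Gamma(\xi_i)-\Gamma(\xi_{i'})$ over disjoint pairs are orthogonal. Therefore
\[
\E\|\overline\Gamma-\Gamma_Q\|_\HS^2\le\E\|\overline\Gamma-\overline\Gamma_0\|_\HS^2=\frac1\ell\,\E\|\Gamma(\xi_1)-\Gamma(\xi_2)\|_\HS^2\le\frac d\ell. \tag{5.7}
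\]

{\it Step} 2: {\it blocks.} Put $k=[n/m]-q$ and $N=km$. Divide $j+1,\dots,j+N$ into $k$ consecutive blocks of length $m$. Let $Y_a$ be the sum of $(\xi_i-\mu_Q)/\sqrt m$ over the $a$-th block. Given $U$, the $Y_a$ are dependent but identically distributed.

Apply Proposition 4.1 to the first block, conditionally on $U$, and average over $U$. By (5.5)--(5.7), the resulting bound is at most
$$
C\Big[\frac{\ell d}m+\frac{md}{\ell^2}+\sqrt{\frac{dH}n}+\frac{mH}{\ell n}+\frac{mH}{nq}\Big]\le\frac{C(d+H)}{q^3}.
$$
Given $U$, take an optimal coupling of the law of $Y_1$ with $N(0,\Lambda_Q)$. Apply its transition kernel to each of $Y_1,\dots,Y_k$, with independent randomness. This produces vectors $G_1,\dots,G_k$, each with conditional law $N(0,\Lambda_Q)$. In view of (2.3),
$$
\E|Y_a-G_a|^2\le Cq^{-3}(d+H)+2\,\E\Delta_Q.
$$
Put $\zeta=k^{-1/2}\sum_aG_a$ and $\overline Y=k^{-1/2}\sum_aY_a$. Then $\E(\zeta|U)=0$. Since $k\le Cq^2$,
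\[
\E|\overline Y-\zeta|^2\le\sum_{a=1}^k\E|Y_a-G_a|^2\le\frac Cq\,(d+H+\sqrt n\,\E\Delta_Q). \tag{5.8}
\]

{\it Step} 3: {\it entropy.} Given $U$, let $\mathcal I_U$ be the entropy of the joint law of the $k$ blocks relative to the product of their individual laws. Under that product measure the $G_a$ would be independent, and $\zeta$ would have law $N(0,\Lambda_Q)$. By data processing,
$$
D(\nu_U||N(0,\Lambda_Q))\le\mathcal I_U.
$$
The conditional entropy of all the blocks relative to $P^{\otimes N}$ equals $\mathcal I_U$ plus the sum of the conditional entropies of the single blocks relative to $P^{\otimes m}$. Each of the latter is at least $mD(Q)$, by superadditivity. Hence
$$
\E\,\mathcal I_U+Nh_j\le h_j+\dots+h_{j+N-1}\le H.
$$
The number $s=n-N$ of remaining indices satisfies $s\le(q+1)m\le2n/q$. So $sh_j\le4H/q$, and (5.1) follows.

\vskip2mm
{\it Step} 4: {\it the remaining summands.} Let $R$ be the sum of the $s$ vectors $\xi_i$ outside the blocks. Then
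$$
S-\sqrt n\,\mu_Q-\overline Y=\frac{R-s\mu_Q}{\sqrt n}-\big(1-\sqrt{N/n}\,\big)\,\overline Y.
$$
Under $P^{\otimes n}$, the normalized sum over any set of indices is subgaussian with the same constant as $X$. Under $\Q$, its law has relative entropy at most $H$ with respect to that law. By Lemma 2.1 and (5.5),
$$
\E|R|^2\le Cs(d+H),\qquad\E|\mu_Q|^2\le CH/n,\qquad\E|\overline Y|^2\le C(d+H).
$$
Thus $\E|S-\sqrt n\,\mu_Q-\overline Y|^2\le C(d+H)/q$. With (5.8), this proves (5.2). \qed

\vskip3mm
{\bf Proof of Proposition 5.2.} We run the construction backwards. Let $Y$ be the centered normalized sum of $m$ independent vectors with law $Q$. In Proposition 4.1 we now have $Q_i=Q$ and $\E\|\overline\Gamma_s-\Gamma_Q\|_\HS^2\le d/\ell$. Using also (2.3), we obtain a coupling of $Q^{\otimes m}$ with $G\sim\gamma$ such that
\[
\E\,|Y-\Lambda_Q^{1/2}G|^2\le Cq^{-3}(d+H)+2\Delta_Q. \tag{5.9}
\]

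Put $k=[n/m]$, $N=km$ and $B'=(kI-B)/(k-1)$. For large $n$ we have $\|B'-I\|\le\frac12$. Take independent $\eta\sim N(0,B)$ and $\eta_1,\dots,\eta_k\sim N(0,B')$, and put
$$
G_a=\frac\eta{\sqrt k}+\eta_a-\frac{\eta_1+\dots+\eta_k}k.
$$
Each $G_a$ is standard normal, and $k^{-1/2}\sum_aG_a=\eta$. The covariance of $(G_1,\dots,G_k)$ has trace $kd$ and is orthogonally equivalent to the direct sum of $B$ and $k-1$ copies of $B'$. So the entropy of this vector relative to $\gamma^{\otimes k}$ is
\[
-\frac12\log\det B-\frac{k-1}2\log\det B'\le D(N(0,B)||\gamma)+\frac{Cd}k. \tag{5.10}
\]
Here we used $-\log(1+y)\le-y+y^2$ for $|y|\le\frac12$.

Given $G_1,\dots,G_k$, draw $k$ blocks of length $m$ independently, the $a$-th one from its conditional law given $G=G_a$ in the coupling (5.9). Draw the remaining $n-N<m$ vectors independently from $Q$. This defines $\Q$.

If the $G_a$ were independent, the same procedure would produce $Q^{\otimes n}$. Hence $D(\Q||Q^{\otimes n})$ is bounded by (5.10). Every $\xi_i$ has law $Q$, so $D(\Q||P^{\otimes n})=D(\Q||Q^{\otimes n})+nD(Q)$. This gives (5.3).

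Put $\zeta=\Lambda_Q^{1/2}\eta$, and define $\overline Y$ as before. Each block satisfies (5.9), so (5.8) holds again. Moreover,
$$
S-\sqrt n\,\mu_Q-\zeta=\frac1{\sqrt n}\sum_{i>N}(\xi_i-\mu_Q)+\sqrt{N/n}\,(\overline Y-\zeta)-\big(1-\sqrt{N/n}\,\big)\zeta.
$$
By Lemma 2.1, $\Tr\Sigma_Q\le C(d+H)$ and $\E|\zeta|^2\le C(d+H+\Delta_Q)$. Since $(n-N)/n\le q^{-2}$, we obtain (5.4). \qed

\vskip10mm\noindent
{\large Part II: Densities and R\'enyi divergence}

\section{{\bf Proof of Theorem 1.2}}

\noindent
Put $\omega=d+|z|^2$. By (2.1), the number $u=-\log\big((2\pi\tau)^{d/2}p_{n,\tau}(z)\big)$ satisfies
\[
u=\min_\Q\Big[D(\Q||P^{\otimes n})+\frac1{2\tau}\,\E|z-S|^2\Big], \tag{6.1}
\]
and the minimizer is exchangeable. We need to compare $u$ with $v=\inf_Q\Psi(Q)$, where
$$
\Psi(Q)=nD(Q)+\frac{|z-\sqrt n\,\mu_Q|^2}{2\tau}+\frac12\log\det\Big(I+\frac{\Sigma_Q}\tau\Big).
$$
Choosing $\Q=P^{\otimes n}$ and $Q=P$ shows that $0\le u,v\le C\omega/\tau$. So we may assume that $n$ is large. Take $\Lambda_Q=\Sigma_Q$ in Section 5.

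\vskip2mm
{\it Upper bound for the density.} Apply Proposition 5.1 to the minimizer in (6.1). For it, $H\le C\omega/\tau$ and $\E|z-S|^2\le C\omega$. The vector $S'=\sqrt n\,\mu_Q+\zeta$ satisfies $\E|S-S'|^2\le C\ep^2\omega/\tau$. By Cauchy's inequality,
\[
\big|\,\E|z-S'|^2-\E|z-S|^2\big|\le C\ep\omega/\tau. \tag{6.2}
\]
Since $\E(\zeta|U)=0$, we have $\E|z-S'|^2=\E|z-\sqrt n\,\mu_Q|^2+\E|\zeta|^2$. By (2.1),
$$
D(\nu_U||N(0,\Sigma_Q))+\frac1{2\tau}\,\E(|\zeta|^2\,|\,U)\ge\frac12\log\det\Big(I+\frac{\Sigma_Q}\tau\Big).
$$
Combining these relations with (5.1), we get
$$
v\le\E\,\Psi(Q)\le(1+C\ep^2)H+\frac1{2\tau}\,\E|z-S'|^2\le u+C\ep\omega/\tau^2.
$$

{\it Lower bound for the density.} Take any $Q$ with $\Psi(Q)\le v+1$. Apply Proposition 5.2 with $B=(I+\Sigma_Q/\tau)^{-1}\le I$. Since $B+\Sigma_QB/\tau=I$,
$$
D(N(0,B)||\gamma)+\frac{\E|\zeta|^2}{2\tau}=\frac12\Tr\Big(B-I-\log B+\frac{\Sigma_QB}\tau\Big)=\frac12\log\det\Big(I+\frac{\Sigma_Q}\tau\Big).
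$$
Thus, for $S'=\sqrt n\,\mu_Q+\zeta$,
$$
nD(Q)+D(N(0,B)||\gamma)+\frac1{2\tau}\,\E|z-S'|^2=\Psi(Q).
$$
In particular, $nD(Q)\le C\omega/\tau$ and $\E|z-S'|^2\le C\omega$. So (5.4) gives (6.2) again. Now (5.3) and (6.1) yield $u\le\Psi(Q)+C\ep\omega/\tau^2$, and it remains to take the infimum over $Q$. \qed

\section{{\bf Regular Densities. Proof of Theorem 1.1}}

\noindent
Let us call a density on a Euclidean space {\it regular}, if it satisfies (1.4). Products of regular densities are regular. Orthogonal projections also preserve regularity, since an integral of log-convex functions is log-convex. (The integral is finite almost everywhere, hence everywhere by convexity.) In particular, all marginals of $p$ and all $p_n$ are regular with the same $L$.

A regular density $f$ has at each point $x$ a vector $\rho(x)$, equal to $\nabla\log f(x)$ almost everywhere, such that
\[
f(x+y)\ge f(x)\,e^{\langle\rho(x),y\rangle-L|y|^2/2}\quad\text{for all }y. \tag{7.1}
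\]

\st{Lemma 7.1.} {\it If $f$ is a regular density on $\R^r$, then $w=\frac r2\log\frac L{2\pi}-\log f$ is non-negative, and $\sqrt w$ is Lipschitz with constant $\sqrt{L/2}$.}

\vskip3mm
{\bf Proof.} Integrating (7.1) over $y$ gives $|\rho(x)|^2\le2Lw(x)$. Using (7.1) once more, $w(x+y)\le(\sqrt{w(x)}+\sqrt{L/2}\,|y|)^2$. \qed

\vskip3mm
Put $\theta=1/(e^2L)$.

\st{Lemma 7.2.} {\it Assume $(1.4)$. If $Q_y$ denotes the translate of $Q$ by $y$, then
\[
\sqrt{D(Q_y)}\le\sqrt{D(Q)}+\sqrt{L/2}\,|y|. \tag{7.2}
\]
The eigenvalues $\lambda_i$ of $\Sigma_Q$ satisfy
\[
\sum_{\lambda_i<\theta}\Big(1+\log\frac\theta{\lambda_i}\Big)\le2D(Q). \tag{7.3}
\]}

{\bf Proof.} Integrating (7.1) for $f=p$ over $x$ gives $\E\,e^{\langle\rho(X),y\rangle}\le e^{L|y|^2/2}$. By Lemma 2.1, $|\int\rho\,dQ|^2\le2LD(Q)$. Hence
$$
D(Q_y)=D(Q)+\int\log\frac{p(x)}{p(x+y)}\,dQ(x)\le D(Q)+\sqrt{2LD(Q)}\,|y|+\frac L2\,|y|^2,
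$$
which is (7.2).

Next, project $P$ and $Q$ onto the span of the eigenvectors with $\lambda_i<\theta$, and let $r$ be its dimension. The projection of $P$ has density at most $(L/2\pi)^{r/2}$, by Lemma 7.1. The projection of $Q$ has differential entropy at most $\frac12\sum_{\lambda_i<\theta}\log(2\pi e\lambda_i)$. So $D(Q)\ge\frac12\sum_{\lambda_i<\theta}\log\frac1{eL\lambda_i}$, which is (7.3). \qed

\st{Lemma 7.3.} {\it Under $(1.3)$--$(1.4)$, with $C=C(\sigma,L)$ and for $0<\tau\le1$,
\[
|\log p_n(x)-\log p_n(y)|\le C\,(\sqrt d+|x|+|y|)\,|x-y|, \tag{7.4}
\]
\[
|\log p_{n,\tau}(z)-\log p_n(z)|\le C\sqrt\tau\,(d+|z|^2). \tag{7.5}
\]}

{\bf Proof.} Let $w$ correspond to $f=p_n$ in Lemma 7.1. The differential entropy of $Z_n$ is at most $\frac d2\log(2\pi e\sigma^2)$, so $\E\,w(Z_n)\le Cd$. By the Lipschitz property,
$$
\sqrt{w(z)}\le\E\sqrt{w(Z_n)}+\sqrt{L/2}\ \E|z-Z_n|\le C(\sqrt d+|z|),
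$$
and (7.4) follows. With $a=\sqrt{2L\tau w(z)}$, the same property gives
$$
-a|Z|-\frac{L\tau}2\,|Z|^2\le w(z)-w(z+\sqrt\tau Z)\le a|Z|.
$$
The ratio $p_{n,\tau}(z)/p_n(z)$ is the expectation of the exponential of the middle term. Now (7.5) follows from Jensen's inequality and the Gaussian concentration bound $\E\,e^{a|Z|}\le e^{a\sqrt d+a^2/2}$. \qed

\vskip3mm
{\bf Proof of Theorem 1.1.} Let $n\ge2$, $\tau\le\theta$ and $\omega=d+|z|^2$. Testing with the translate of $P$ by $z/\sqrt n$ and using (7.2), we find that $I_n(z)\le C\omega$ and $I_{n,\tau}(z)\le C\omega$. By (7.3), $\log\det\Sigma_Q\ge d\log\theta-2D(Q)$. Hence both infima may be restricted to measures with $nD(Q)\le C\omega$.

For such measures, (7.3) gives
$$
0\le\log\det(\Sigma_Q+\tau I)-\log\det\Sigma_Q\le\frac{\tau d}\theta+2D(Q)\le C\Big(\tau+\frac1n\Big)\omega.
$$
So $I_{n,\tau}(z)\le I_n(z)+C(\tau+\frac1n)\omega$.

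Conversely, translate $Q$ by $y=z/\sqrt n-\mu_Q$. The translate is admissible in (1.5) and has the same covariance. Since $2L\tau\le1$, (7.2) implies
$$
nD(Q_y)\le(1+2L\tau)\,nD(Q)+\frac{n|y|^2}{2\tau}.
$$
So $I_n(z)\le I_{n,\tau}(z)+C\tau\omega$. Together with (7.5) and Theorem 1.2, this gives
$$
|\log p_n(z)+I_n(z)|\le C\Big(\tau^{-2}n^{-1/22}+\sqrt\tau+\frac1n\Big)\omega.
$$
For large $n$ we may choose $\tau=n^{-1/55}$. \qed

\section{{\bf Proof of Theorem 1.3}}

\noindent
In this section $\omega=d+nA$, and constants depend on $\sigma,L,\alpha,\beta$. We use the known variational formula (cf.\ [E-H])
\[
D_\alpha(\pi||\gamma)=\sup_{\nu:\,D(\nu||\pi)<\infty}\big[D(\nu||\gamma)-\alpha^*D(\nu||\pi)\big]. \tag{8.1}
\]
It follows from (2.1) with $f=(\alpha-1)\log\frac{d\pi}{d\gamma}$. In the cases below, the supremum is attained when $d\nu/d\gamma$ is proportional to $(d\pi/d\gamma)^\alpha$. We denote by $P_n$ the law of $Z_n$, and by $F(Q)$ the expression under the supremum in $\Phi_n$.

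\vskip2mm
{\it Step} 1: {\it truncation of the spectrum.} Let $\Lambda_Q$ be obtained from $\Sigma_Q$ by moving each eigenvalue to the nearest point of $[\theta,\beta]$. On $(0,1]$ we have $-\frac1{2\lambda}\le g'(\lambda)\le0$. So (7.3) gives
\[
0\le\Tr g(\Sigma_Q)-\Tr g(\Lambda_Q)\le D(Q), \tag{8.2}
\]
while $\Tr g(\Lambda_Q)=D_\alpha(N(0,\Lambda_Q)||\gamma)\le Cd$.

By (7.3), at most $2D(Q)$ eigenvalues of $\Sigma_Q$ are less than $\theta$. For the eigenvalues greater than $\beta$, apply the second bound of Lemma 2.1 on the span of their eigenvectors. We get
$$
\Delta_Q\le C\big(\sqrt{d\,(D(Q)+A)}+D(Q)+A\big).
$$
Consequently, for a random or deterministic $Q$,
\[
n\,\E D(Q)\le C\omega\quad\Longrightarrow\quad\sqrt n\,\E\Delta_Q\le C'\omega. \tag{8.3}
\]

By Lemma 2.1 and (8.2), $F(Q)\le C\omega-((\alpha^*-\beta)n-1)D(Q)$. Also $F(P)\ge0$. For large $n$, the supremum defining $\Phi_n$ may therefore be restricted to $nD(Q)\le C\omega$. For these measures, $n|\mu_Q|^2\le C\omega$.

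\vskip2mm
{\it Step} 2: {\it a priori bounds.} Fix $\tau=(\alpha^*-\beta)/2$ and put $\beta'=\beta+\tau$. By (7.1) and Jensen's inequality, $p_n\le e^{L\tau d/2}p_{n,\tau}$. Use $-\frac1{2\tau}|y|^2\le\frac\tau2|t|^2-\langle t,y\rangle$ with $y=z-Z_n$ and $t=z/\beta'$. Then (1.6) gives
\[
p_n(z)\le\exp\Big\{C\omega-\frac{|z|^2}{2\beta'}\Big\}. \tag{8.4}
\]
Since $\beta'<\alpha^*$, the divergence $D_\alpha=D_\alpha(Z_n||Z)$ is finite.

Let $\nu$ have density $p_n^\alpha\varphi^{1-\alpha}e^{-(\alpha-1)D_\alpha}$. By (8.4) and $D_\alpha\ge0$, this is at most $e^{C\omega}$ times the density of $N(0,cI)$, where $1/c=\alpha/\beta'-(\alpha-1)>0$. Lemma 2.1 yields $\int|z|^2d\nu\le C\omega$. Using (8.4) again,
$$
H:=D(\nu||P_n)\le(\alpha-1)\int\log\frac{p_n}\varphi\,d\nu\le C\omega.
$$

{\it Step} 3: {\it the upper bound.} Let $\Q$ have density $\frac{d\nu}{dP_n}(S)$ with respect to $P^{\otimes n}$. This law is exchangeable, its relative entropy is $H$, and under it $S\sim\nu$. Apply Proposition 5.1 and put $S'=\sqrt n\,\mu_Q+\zeta$. By (8.3), $\E|S-S'|^2\le C\ep^2\omega$.

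The function $f=\log\frac{d\nu}{d\gamma}$ satisfies a bound of the form (7.4). Both $S$ and $S'$ have second moments at most $C\omega$. Hence
$$
D(\nu||\gamma)=\E f(S)\le\E f(S')+C\ep\omega.
$$
Apply (2.1) conditionally on $U$. Since $\int e^fd\gamma=1$ and $\nu_U$ is centered,
\begin{align*}
\E(f(S')|U)&\le\frac n2\,|\mu_Q|^2+D(\nu_U||\gamma)\\
&\le\frac n2\,|\mu_Q|^2+\Tr g(\Lambda_Q)+\alpha^*D(\nu_U||N(0,\Lambda_Q)).
\end{align*}
The last step is (8.1) for $\pi=N(0,\Lambda_Q)$. By (5.1) and (8.2),
$$
D_\alpha=D(\nu||\gamma)-\alpha^*H\le\E F(Q)+C\ep\omega\le\Phi_n+C\ep\omega.
$$

{\it Step} 4: {\it the lower bound.} Fix $Q$ with $nD(Q)\le C\omega$, and put
$$
B=(\alpha I-(\alpha-1)\Lambda_Q)^{-1},\qquad V=\Lambda_QB.
$$
The eigenvalues of both matrices lie between two positive constants. The measure $N(0,V)$ is the maximizer in (8.1) for $\pi=N(0,\Lambda_Q)$, so
\[
D(N(0,V)||\gamma)-\alpha^*D(N(0,B)||\gamma)=\Tr g(\Lambda_Q). \tag{8.5}
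\]
Apply Proposition 5.2. The vector $S'=\sqrt n\,\mu_Q+\zeta$ has law $\nu_0=N(\sqrt n\,\mu_Q,V)$, and $\E|S-S'|^2\le C\ep^2\omega$ by (8.3). By (7.4), the function $f=\log\frac{d\nu_0}{dP_n}$ satisfies
$$
|f(x)-f(y)|\le C(\sqrt\omega+|x|+|y|)\,|x-y|.
$$
Since $\E\,e^{f(Z_n)}=1$, (2.1) and (5.3) give
\begin{align*}
D(\nu_0||P_n)=\E f(S')&\le\E f(S)+C\ep\omega\le D(\Q||P^{\otimes n})+C\ep\omega\\
&\le nD(Q)+D(N(0,B)||\gamma)+C\ep\omega.
\end{align*}
Insert $\nu_0$ in (8.1) with $\pi=P_n$. By (8.5) and (8.2),
$$
D_\alpha\ge\frac n2\,|\mu_Q|^2+\Tr g(\Lambda_Q)-\alpha^*nD(Q)-C\ep\omega\ge F(Q)-C'\ep\omega.
$$
Taking the supremum over $Q$ completes the proof. \qed

\section{{\bf The Classical Regime and a Counter-Example}}

\noindent
We first describe two situations in which the covariance terms may be dropped. Let $K(t)=\log\E\,e^{\langle t,X\rangle}$, and let $K^*$ be its Legendre transform.

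\st{Proposition 9.1.} {\it Let $X$ have identity covariance, and put $\delta=\sqrt{d/n}$. Under the assumptions of Theorems $1.1$ and $1.3$ respectively,
$$
\log p_n(z)=-nK^*\Big(\frac z{\sqrt n}\Big)-\frac d2\log2\pi+O\big((n^{-1/110}+\delta)(d+|z|^2)\big),
$$
$$
D_\alpha(Z_n||Z)=\alpha^*n\,\sup_t\Big[K(t)-\frac{\alpha^*}2|t|^2\Big]+O\big((n^{-1/22}+\delta)(d+nA)\big).
$$
If $W_2^2(Q,P)\le c_1D(Q)$ for all $Q$, one may take $\delta=n^{-1/2}$ in every dimension, with constants depending also on $c_1$.}

\vskip3mm
{\bf Proof.} We claim that
\[
\|\Sigma_Q-I\|_1\le C\big(d\sqrt{D(Q)}+D(Q)\big). \tag{9.1}
\]
For $D(Q)\ge1$ this follows from Lemma 2.1. Let $0<D(Q)<1$, and let $M$ be symmetric with $\|M\|\le1$. The variable $\chi=\langle MX,X\rangle-\Tr M$ has mean zero and $|\chi|\le|X|^2+d$. By (1.3), $\log\E\,e^{s\chi}\le Cs^2d^2$ for $|s|\le c/d$, with some $c=c(\sigma)>0$. Taking $s=c\sqrt{D(Q)}/d$ in (2.1) gives $\int\chi\,dQ\le Cd\sqrt{D(Q)}$. Since $|\mu_Q|^2\le2\sigma^2D(Q)$, we obtain (9.1). Under the transport inequality, (2.4) gives (9.1) with $\sqrt d$ in place of $d$.

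Let $\omega=d+|z|^2$ in the first assertion and $\omega=d+nA$ in the second. As in Sections 7--8, the variational problems may be restricted to $nD(Q)\le C\omega$, whether or not the covariance terms are included. For these $Q$, by (7.3) and (9.1), both $|\log\det\Sigma_Q|$ and $\Tr g(\Sigma_Q)$ are at most
$$
C\big(\|\Sigma_Q-I\|_1+D(Q)\big)\le C\delta\omega.
$$
It remains to use the standard dualities
$$
\inf_{\mu_Q=x}D(Q)=K^*(x),\qquad\sup_Q\Big[\frac12|\mu_Q|^2-\alpha^*D(Q)\Big]=\alpha^*\sup_t\Big[K(t)-\frac{\alpha^*}2|t|^2\Big].
$$
\qed

\vskip3mm
For general subgaussian laws, the range $d=o(n)$ for the classical formulas cannot be enlarged.

\st{Mixtures of two Gaussian measures.} Let $X=\sqrt\eta\,Z$, where $\eta$ is independent of $Z$ and takes the values $1\pm a$ with equal probabilities, $0<a<1$. Then $X$ has identity covariance and satisfies (1.3)--(1.4) with $\sigma^2=1+a$ and $L=1/(1-a)$. The law of $Z_n$ is
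\[
\sum_{j=0}^nw_j\,N(0,v_jI),\qquad w_j=2^{-n}\binom nj,\quad v_j=1+a\Big(\frac{2j}n-1\Big). \tag{9.2}
\]
At the origin, (1.1) predicts the value $(2\pi)^{-d/2}$. However,
$$
p_n(0)\ge2^{-n}(1-a)^{-d/2}\,(2\pi)^{-d/2}.
$$
So (1.1) is wrong by a factor exponential in $d$, once $d/n$ exceeds a constant depending on $a$. In (1.5) this effect is produced by $Q=N(0,(1-a)I)$, which has mean zero and $D(Q)\le\log2$.

Now let $\beta=1+a<\alpha^*$. Then $D_\alpha(X||Z)$ is finite and (1.2) holds in every dimension. Hence $D_\alpha(Z_n||Z)\to0$ for each fixed $d$, by [B-C-G1]. On the other hand, the $L^\alpha(\gamma)$-norm of a sum of $n+1$ non-negative functions is within a factor $n+1$ of the largest of their norms. So (9.2) gives
$$
D_\alpha(Z_n||Z)=\max_j\big[d\,g(v_j)+\alpha^*\log w_j\big]+O(\log n).
$$
Put $J(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)$. If $d/n\to\rho\in(0,\infty)$, Stirling's formula yields
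$$
\frac1n\,D_\alpha(Z_n||Z)\to\max_{|u|\le1}\big[\rho\,g(1+au)-\alpha^*J(u)\big].
$$
Both $J(u)$ and $g(1+au)$ are comparable to $u^2$ on $[-1,1]$. Therefore
$$
\rho_c=\alpha^*\inf_{0<|u|\le1}\frac{J(u)}{g(1+au)}
$$
is positive and finite. The divergence is $o(d)$ for $\rho\le\rho_c$ and is of order $d$ for $\rho>\rho_c$. Thus the covariance term in (1.7) cannot be omitted.

\end{document}
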